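\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\by}{\mathbf{y}}
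\newcommand{\one}{\mathbf{1}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dist}{dist}

\title{On a Ramsey--Tur\'an variant of Szemer\'edi's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By Szemer\'edi's theorem, dense subsets of $\F_p$ contain solutions to a system $\calL$ of homogeneous linear equations whenever the columns of $\calL$ sum to zero. Buci\'c, Christoph, Kim, Lee and Sivashankar asked which further systems are forced if the Cayley graph of the set has sublinear independence number, and answered this for a single equation. We show that for systems the answer is decided by quadratic identities. Outside two explicit exceptional families of systems, the following are equivalent.
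\begin{enumerate}
\item[$(a)$] Every solution-free set $A\subseteq\F_p$ with $\alpha(\Cay(A))=o(p)$ has size $o(p)$.
\item[$(b)$] Some set $S$ of columns sums to zero and spans all the columns, and no non-zero quadratic form in the variables outside $S$ agrees, on the solutions of $\calL$, with a linear combination of the squares of the variables in $S$.
\end{enumerate}
We also determine the answer for a typical system of any given shape.
\end{abstract}

\section{Introduction}\label{sec:intro}

A large part of additive combinatorics has grown out of the question of which systems of linear equations must have a solution in a large set. There are two classical answers. Rado~\cite{Rado} showed that a system has a monochromatic solution in every finite coloring of $\N$ exactly when it satisfies his columns condition. Szemer\'edi's theorem~\cite{Sz} implies that, among systems having solutions with distinct entries, those with such a solution in every dense set are exactly the translation-invariant ones (see~\cite{FGR}).

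The remaining systems are avoided by very structured dense sets, such as intervals and residue classes, and one may ask what changes when these are excluded. For graphs this question leads to Ramsey--Tur\'an theory, in which large independent sets are forbidden. Buci\'c, Christoph, Kim, Lee and Sivashankar~\cite{BCKLS} recently carried this idea over to the additive setting, building on the intersector sets of Erd\H{o}s and S\'ark\"ozy.

Throughout, a \emph{system} of $m$ equations in $k$ variables is written as
\[
\calL:\quad x_1\bc_1+\dots+x_k\bc_k=0,
\]
where the \emph{columns} $\bc_i\in\Z^m$ are not all zero. For a prime $p$, a set $A\subseteq\F_p$ is \emph{solution-free} if it contains no solution with distinct entries. The \emph{Cayley graph} $\Cay(A)$ has vertex set $\F_p$, and two distinct vertices are adjacent if their difference lies in $A\cup-A$. We write $\alpha$ and $\chi$ for the independence number and the chromatic number.

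\begin{theorem}[\cite{BCKLS}]\label{thm:single}
For a single equation with $k\ge3$ non-zero coefficients, all solution-free sets $A$ with $\alpha(\Cay(A))=o(p)$ have size $o(p)$ if and only if some non-empty set of coefficients sums to zero.
\end{theorem}

Liu, Wu, Yang and Zhang~\cite{LWYZ} then showed that, under the weaker assumption $\chi(\Cay(A))\to\infty$, the same conclusion holds if and only if some set of at least three coefficients sums to zero.

In this paper we take up the corresponding problem for systems, which was raised in~\cite{BCKLS}. The condition in Theorem~\ref{thm:single} is Rado's condition for one equation, so the columns condition is the obvious guess. This guess is wrong. The partition regular configuration $\{x,x+d,x+2d,d\}$ satisfies
\[
x^2-2(x+d)^2+(x+2d)^2=2d^2 .
\]
Furstenberg~\cite{Fur} used this identity to separate single from double recurrence (see also~\cite{FLW}), and here it gives dense solution-free sets with small independence number. We show that, for most systems, identities of this kind are the only new obstruction.

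\begin{definition*}
A set $S\subseteq[k]$ is a \emph{core} of $\calL$ if the columns indexed by $S$ sum to zero and span all the columns over $\Q$. A quadratic form $q$ in the variables $(x_j)_{j\notin S}$ is an \emph{identity} of $S$ if there are $\lambda_i\in\Q$ such that
\[
\sum_{i\in S}\lambda_ix_i^2=q\qquad\text{on all rational solutions of }\calL .
\]
The \emph{trace} of $q$ is the sum of the coefficients of the squares $x_j^2$. A core is \emph{clean} if its only identity is $0$, \emph{obstructed} if it has an identity with non-zero trace, and \emph{resonant} otherwise. It is \emph{tied} if $\calL$ implies an equation $x_i-x_{i'}=\sum_{j\notin S}a_jx_j$ with distinct $i,i'\in S$.
\end{definition*}

Our main result is the following Ramsey--Tur\'an variant of Szemer\'edi's theorem.

\begin{theorem}\label{thm:main}
Let $\calL$ be a system with no tied or resonant core. Then the following are equivalent.
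\begin{enumerate}
\item[$(a)$] Every solution-free set $A\subseteq\F_p$ with $\alpha(\Cay(A))=o(p)$ has size $o(p)$.
\item[$(a')$] Every solution-free set $A\subseteq\F_p$ with $\chi(\Cay(A))\to\infty$ has size $o(p)$.
\item[$(b)$] $\calL$ has a clean core.
\end{enumerate}
\end{theorem}

We prove a little more. One untied clean core gives $(a')$, whatever the other cores are (Theorem~\ref{thm:degenerate}). If all cores are obstructed, then $(a)$ fails, whether or not they are tied (Theorem~\ref{thm:nondegenerate}). We do not classify the systems that these two results leave out.

A core is untied exactly when the system on its own variables has finite complexity in the sense of Green and Tao~\cite{GTlin}. For one equation with non-zero coefficients this means $|S|\ge3$, the condition from~\cite{LWYZ}. Resonance is rare, and it is impossible for untied cores of small systems.

\begin{proposition}\label{prop:resonance}
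Let $S$ be an untied core.
\begin{enumerate}
\item If $m\le2$, then $S$ is clean. If $m=3$ or $|S|\ge k-1$, then $S$ is not resonant.
\item Fix the columns in $S$ and let the other columns range over their span. Then the choices for which $S$ is resonant lie in a proper algebraic subset.
\end{enumerate}
\end{proposition}

As an example, take points $(a_i,b_i)\in\Z^2$ for $i\in[s]$, with $s\ge3$ and the $a_i$ distinct, and consider the configuration
\[
d,\quad x+a_1y+b_1d,\quad\dots,\quad x+a_sy+b_sd .
\]
The variables other than $d$ form an untied core. It is clean if the points lie on a conic with non-zero coefficient of $b^2$, and otherwise it is obstructed and is the only core. So $(a)$ holds exactly when there is such a conic. For instance, it holds for five generic points and fails for six.

More generally, we determine the answer for a typical system of every shape, this time with tied cores included.

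\begin{theorem}\label{thm:typical}
Let $m,s\ge2$ and $t\ge1$. Consider the systems of $m$ equations in $s+t$ variables whose first $s$ columns sum to zero. For all of them outside a proper algebraic subset, each of $(a)$ and $(a')$ holds if and only if
\[
s\ge m+2\qquad\text{and}\qquad m\le\binom{s-m}{2}+t(s-m).
\]
\end{theorem}

Condition $(b)$ is a relative of the square-independence condition in the true complexity conjecture of Gowers and Wolf~\cite{GW}; see~\cite{Altman,GTreg,HHL,Manners} for its proofs and its asymmetric versions. Those results control the number of solutions for \emph{most} values of the variables outside $S$. In our problem the independence number can be made small by a set of bounded size, so we have to handle individual values, including the exceptional ones.

Some open problems are collected in Section~\ref{sec:conclusion}.

\section{Preliminaries}\label{sec:prelim}

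We write $\|\theta\|$ for the distance from $\theta$ to the nearest integer. The prime $p$ is always large in terms of $\calL$, so the rational identities that we use can be reduced modulo $p$. Dilating $R$ does not change $\Cay(R)$ up to isomorphism, and $\chi(\Cay(R\cup R'))\le\chi(\Cay(R))\,\chi(\Cay(R'))$.

Fix a core $S$, let $t=k-|S|$, and call the variables outside $S$ $d_1,\dots,d_t$. Let
\[
U=\Big\{z\in\Q^S:\sum_{i\in S}z_i\bc_i=0\Big\},
\]
which contains the all-ones vector $\one$. Since $S$ spans, there are $L_1,\dots,L_t\in\Q^S$ such that the solutions of $\calL$ are given by $(x_i)_{i\in S}\in U+\sum_l d_lL_l$, with $\bd=(d_1,\dots,d_t)$ arbitrary. Put $V=U+\sum_l\Q L_l$ and $r=\dim U-1$. Extending $\one$ to a basis of $U$ consisting of integer vectors, we can write the solutions as
\[
x_i=\psi_i(x,\bh,\bd):=x+\ba_i\cdot\bh+\bb_i\cdot\bd\qquad(i\in S),
\]
with $\ba_i\in\Z^r$ and $\bb_i\in\Q^t$. The core is untied if and only if the $\ba_i$ are distinct, and in that case $r\ge1$.

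We multiply vectors in $\Q^S$ coordinatewise, and a product of subspaces means the span of the products, with $U^0=\Q\one$. The form $\sum_i\lambda_i\psi_i^2$ depends only on $\bd$ if and only if $\lambda\perp UV$, and it then equals $\sum_{l,l'}\langle\lambda,L_lL_{l'}\rangle d_ld_{l'}$. Hence
\begin{equation}\label{eq:clean}
S\text{ is clean}\iff V^2=UV,\qquad\qquad S\text{ is obstructed}\iff\sum_lL_l^2\notin UV .
\end{equation}
For $f:\F_p\to[0,1]$ let $T_f(\bd)=\E_{x,\bh}\prod_{i\in S}f(\psi_i(x,\bh,\bd))$, and write $T_A=T_{1_A}$. We use Szemer\'edi's theorem in the following form.

\begin{lemma}\label{lem:sz}
Suppose that $S$ is untied and all $\bb_i\in\Z^t$. For every $\delta>0$ there are $N$ and $c>0$ such that, whenever $p>N$, $|A|\ge\delta p$ and $\bd\in\F_p^t$, we have $T_A(n\bd)\ge c$ for some $n\in[N]$.
\end{lemma}

\begin{proof}
By the multidimensional Szemer\'edi theorem~\cite{FK}, there is $N$ such that every subset of $[N]^{r+t}$ of density at least $\delta/2$ contains a homothetic copy of $\{(\ba_i,\bb_i):i\in S\}$ with positive integer ratio. For random $(x,\bh)$, the set $\{(\bu,\bv)\in[N]^{r+t}:x+\bu\cdot\bh+\bv\cdot\bd\in A\}$ has density at least $\delta/2$ with probability at least $\delta/2$. So one fixed copy, of some ratio $n\in[N]$, lies in this set with probability at least $c=\delta/(2N^{r+t+1})$. After a change of variables, this probability is $T_A(n\bd)$.
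\end{proof}

We next recall some standard facts on nilmanifolds; see~\cite{CS,GTorb}. A \emph{nilmanifold} is a quotient $X=G/\Gamma$ of a connected, simply connected nilpotent Lie group $G$, with Lie algebra $\fg$, by a cocompact lattice. A \emph{horizontal character} is a map $X\to\R/\Z$ induced by a continuous homomorphism $G\to\R$ that is integer-valued on $\Gamma$. A \emph{subnilmanifold} is a closed orbit $Y=Hy$ of a closed connected subgroup $H$. It carries a Haar probability measure, and we write $\Lie(Y)$ for the Lie algebra of $H$.
\begin{enumerate}
\item[(N1)] If $Y\subseteq Y'$, then $\Lie(Y)\subseteq\Lie(Y')$, with equality only if $Y=Y'$.
\item[(N2)] If $\pi$ is a map of nilmanifolds induced by a homomorphism, then $\pi(Y)$ is a subnilmanifold, and $\Lie(\pi(Y))$ is the image of $\Lie(Y)$.
\item[(N3)] Every proper subnilmanifold lies in a level set of a non-trivial horizontal character.
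\end{enumerate}

A \emph{polynomial orbit of degree at most $D$} is a map $\Z^n\to X$ of the form $\by\mapsto\exp(P(\by))\Gamma$, where $P$ is a $\fg$-valued polynomial of degree at most $D$. Such orbits can themselves be viewed as points of a nilmanifold. Given $D$, let $\fg_0=\fg$ and let $\fg_j$ be the $\lceil j/D\rceil$-th term of the lower central series. The maps $\exp(\sum_\kappa Z_\kappa\by^\kappa)$ with $Z_\kappa\in\fg_{|\kappa|}$ are the polynomial sequences of~\cite{GTorb} for this filtration. They form a connected, simply connected nilpotent Lie group, in which the $\Gamma$-valued maps form a cocompact lattice.

The quotient $X^{[n]}$ is a compact set of maps $\Z^n\to X$, with the topology of pointwise convergence. It consists of polynomial orbits of bounded degree and contains all those of degree at most $D$. In particular, pointwise limits of polynomial orbits of bounded degree are again polynomial orbits of bounded degree. The Lie algebra of a subnilmanifold of $X^{[n]}$ is a space of $\fg$-valued polynomials. Evaluations and integer affine substitutions are induced by homomorphisms, so (N2) applies to them.

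We need two deep results. The first is the periodic regularity lemma of Candela and Sisask~\cite[Section 3]{CS}, which rests on the inverse theorem for the Gowers norms~\cite{GTZ,MannersPer,Szegedy}. We state it combined with the generalized von Neumann theorem~\cite{GTlin}, which applies because the forms $x+\ba_i\cdot\bh$ are pairwise linearly independent. The bound is uniform in $\bd$ because the Gowers norms and the $L^2$ norm are translation-invariant.

\begin{theorem}\label{thm:regularity}
Suppose that $S$ is untied, and let $\eta>0$. There are $M$ and a finite list of nilmanifolds with the following property. For every large prime $p$ and every $A\subseteq\F_p$, there are a nilmanifold $X$ from the list, a $p$-periodic polynomial orbit $\phi:\Z\to X$ of degree at most $M$, and an $M$-Lipschitz function $F:X\to[0,1]$ such that $|T_A(\bd)-T_{F\circ\phi}(\bd)|\le\eta$ for all $\bd\in\F_p^t$.
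\end{theorem}

The second is the equidistribution theorem of Green and Tao~\cite[Theorem 8.6 and the erratum]{GTorb}, for cubes whose side tends to infinity.

\begin{theorem}\label{thm:leibman}
Fix $X,n,D$, a continuous $F:X\to\R$ and $\eta>0$. There is a finite set $\Xi$ of non-trivial horizontal characters such that, for every polynomial orbit $\Phi:\Z^n\to X$ of degree at most $D$, either $\xi\circ\Phi$ is constant for some $\xi\in\Xi$, or
\[
\limsup_{N\to\infty}\Big|\E_{\by\in[N]^n}F(\Phi(\by))-\int_XF\Big|\le\eta .
\]
\end{theorem}

Fix a non-principal ultrafilter $\omega$ on $\N$. Limits in $\nu$ are taken along $\omega$, and ``for most $\nu$'' refers to $\omega$. The next lemma is a version of the factorization theorems in~\cite{CS,GTorb}.

\begin{lemma}\label{lem:factor}
Let $\Phi_\nu:\Z^n\to X$ be polynomial orbits of bounded degree. Then there are $\ell\in\N$, a subnilmanifold $X'=G'/(G'\cap\Gamma)$ of $X$, elements $g_\nu\to g$ of $G$, and polynomial orbits $\Phi'_\nu$ of bounded degree in $X'$, such that $\Phi_\nu(\ell\by)=g_\nu\Phi'_\nu(\by)$ for most $\nu$, and for every continuous $F$,
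\[
\lim_\nu\,\limsup_{N\to\infty}\Big|\E_{\by\in[N]^n}F(\Phi'_\nu(\by))-\int_{X'}F\Big|=0 .
\]
\end{lemma}

\begin{proof}
We use induction on $\dim G$. If the conclusion fails for $X'=X$, $\ell=1$ and $g_\nu=1$, then Theorem~\ref{thm:leibman} gives one non-trivial horizontal character which is constant on $\Phi_\nu$ for most $\nu$. It is induced by $\ell_0\xi$, where $\ell_0\in\N$ and $\xi:G\to\R$ satisfies $\xi(\Gamma)=\Z$.

Write $\Phi_\nu=\gamma_\nu\Gamma$, where $\log\gamma_\nu$ has degree at most $D$, and let $\theta_\nu$ be the fractional part of $\xi(\gamma_\nu(0))$. The polynomial $\xi\circ\gamma_\nu-\theta_\nu$ takes values in $\ell_0^{-1}\Z$ and is an integer at $0$. So, with $\ell_1=\ell_0D!$, the polynomial $e_\nu(\by)=\xi(\gamma_\nu(\ell_1\by))-\theta_\nu$ is integer-valued. Pick $\sigma\in\Gamma$ with $\xi(\sigma)=1$. Then
\[
\sigma^{-\theta_\nu}\gamma_\nu(\ell_1\by)\,\sigma^{-e_\nu(\by)}
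\]
takes values in the connected rational subgroup $\ker\xi$. By the Baker--Campbell--Hausdorff formula, its logarithm is a polynomial of bounded degree. Thus $\sigma^{-\theta_\nu}\Phi_\nu(\ell_1\by)$ is a polynomial orbit in a nilmanifold of smaller dimension, and we apply the induction hypothesis.
\end{proof}

Given primes $p_\nu\to\infty$, let $K$ be the ultraproduct of the fields $\F_{p_\nu}$. This is a field of characteristic zero. A subset of $K^n$ is \emph{internal} if it is an ultraproduct of subsets of $\F_{p_\nu}^n$. We use \emph{saturation}: a countable family of internal sets with the finite intersection property has a common point. A \emph{limit orbit} is a map $\Theta:K^n\to X$ of the form $\Theta(\by)=\lim_\nu\Theta_\nu(\by_\nu)$, where the $\Theta_\nu$ are polynomial orbits of bounded degree that are $p_\nu$-periodic in each variable.

\begin{lemma}\label{lem:limit}
Let $\Theta:K^n\to X$ be a limit orbit, with image $Y$.
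\begin{enumerate}
\item $Y$ is a subnilmanifold, and $\lim_\nu\E_{\by\in\F_{p_\nu}^n}F(\Theta_\nu(\by))=\int_YF$ for every continuous $F$.
\item If $W$ is a translate of a $\Q$-subspace of $K^n$, then the closure of $\Theta(W)$ is a subnilmanifold.
\item If an open set $O$ meets $Y$, then $\Theta^{-1}(O)$ contains an internal set, finitely many translates of which cover $K^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply Lemma~\ref{lem:factor} to the $\Theta_\nu$. Since $\ell$ is invertible modulo $p_\nu$, the set $Y$ lies in $gX'$ and the averages converge to the integral over $gX'$. So $Y$ is dense in $gX'$, and it is closed by saturation.

(2) Suppose first that $W=w+\Q w_1+\dots+\Q w_e$, and apply Lemma~\ref{lem:factor} to the polynomial orbits $\Phi_\nu(\by)=\Theta(w+\sum_jy_jw_j/\nu!)$. Each point of $W$ corresponds to a point of $\ell\Z^e$ once $\nu$ is large, so $\Theta(W)\subseteq gX'$. It is dense there by equidistribution. In general, take a finite-dimensional affine subspace of $W$ for which the closure of the image has the largest dimension. By (N1), enlarging it by any further point of $W$ does not change this closure.

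(3) By the proof of (1), we may assume that $Y=X$. For every non-trivial horizontal character $\xi$, the map $\xi\circ\Theta$ is non-constant, and all its differences of sufficiently high order vanish. Hence some iterated difference $\Delta_{w_1}\cdots\Delta_{w_e}(\xi\circ\Theta)$ with $e\ge1$ is a non-zero constant. Let $W_0$ be the $\Q$-span of these vectors $w_j$, over all $\xi$. It is countable, and no $\xi\circ\Theta$ is constant on a translate of $W_0$. By (2) and (N3), every translate of $W_0$ has dense image in $X$.

Take a non-empty open set $O'$ whose closure lies in $O$, and let $B$ be the ultraproduct of the sets $\Theta_\nu^{-1}(O')$. Then $\Theta^{-1}(O')\subseteq B\subseteq\Theta^{-1}(O)$, so the sets $B-w$ with $w\in W_0$ cover $K^n$. By saturation, finitely many of them suffice.
\end{proof}

\section{Proof of the classification theorem}\label{sec:proof}

As in~\cite{BCKLS}, we call $\calL$ \emph{degenerate} when statement $(a)$ is true. Since $\alpha\cdot\chi\ge p$, statement $(a')$ implies $(a)$. It remains to prove $(b)\Rightarrow(a')$ and $(a)\Rightarrow(b)$.

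\subsection{Degenerate systems}

The implication $(b)\Rightarrow(a')$ is the case $R=A$ of the following theorem.

\begin{theorem}\label{thm:degenerate}
Let $S$ be an untied clean core of $\calL$, and let $\delta>0$. There is $C$ such that, if $A,R\subseteq\F_p$ satisfy $|A|\ge\delta p$ and $\chi(\Cay(R))>C$, then $\calL$ has a solution with distinct entries in which $x_i\in A$ for $i\in S$ and $x_j\in R$ for $j\notin S$.
\end{theorem}

It helps to see a special case first. Let $t=1$, and suppose that whether $x\in A$ depends only on the approximate value of $x^2/p$ modulo $1$. Fix $d\ne0$ and let $z$ range over $U$ modulo $p$. The vector of squares of the variables in $S$ is
\[
(z+dL_1)^2=z^2+2dzL_1+d^2L_1^2 .
\]
The first two terms equidistribute on the subtorus of $(\R/\Z)^S$ corresponding to $UV$. The last term translates this subtorus by an amount that we cannot control. But if the core is clean, then $L_1^2\in UV$ and the translation has no effect. So $T_A(d),T_A(2d),\dots,T_A(Nd)$ are all nearly equal, and one of them is large by Lemma~\ref{lem:sz}.

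In general we have to replace $x^2/p$ by a polynomial orbit $\phi$. The difficulty is that the analogues of the cross term $2dzL_1$ may fail to equidistribute for the few values of $d$ available in $R$. We do not try to describe these failures. Instead, we use the chromatic number to choose $\bd$ whose first differences are as well distributed as those of any tuple from the $\Q$-span of its entries (Lemma~\ref{lem:choose}). We then show that, for a clean core, the first differences determine everything (Lemma~\ref{lem:first}).

The description of orbit closures by coordinatewise products goes back to Leibman~\cite{Leibman} and to the counting lemma of Green and Tao~\cite{GTreg}. A related use of recurrence in nilmanifolds appears in work of Host, Kra and Maass~\cite{HKM}.

For the two lemmas, assume that $r,t\ge1$ and all $\bb_i\in\Z^t$, and fix a limit orbit $\phi:K\to X$. For $\by=(x,\bh)\in K^{1+r}$ and $d\in K$, write $\by+d=(x+d,\bh)$. Define $\Psi:K^{1+r}\to X^{[r]}$ and $J:K^{1+r+t}\to X^{[r+t]}$ by
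\[
\Psi(x,\bh)=\big(\bu\mapsto\phi(x+\bu\cdot\bh)\big),\qquad
J(x,\bh,\bd)=\big((\bu,\bv)\mapsto\phi(x+\bu\cdot\bh+\bv\cdot\bd)\big).
\]
Both are limit orbits, as one sees by substituting into the polynomials that define the $\phi_\nu$. By Lemma~\ref{lem:limit}(1), the following sets are subnilmanifolds:
\begin{align*}
Q(d_1,\dots,d_l)&=\big\{(\Psi(\by),\Psi(\by+d_1),\dots,\Psi(\by+d_l)):\by\in K^{1+r}\big\},\\
Y(\bd)&=\big\{(\phi(\psi_i(\by,\bd)))_{i\in S}:\by\in K^{1+r}\big\}.
\end{align*}

\begin{lemma}\label{lem:choose}
Let $R$ be the ultraproduct of sets $R_\nu\subseteq\F_{p_\nu}\setminus\{0\}$ with $\chi(\Cay(R_\nu))\to\infty$. Then there are distinct $d_1,\dots,d_t\in R$, with $\Q$-span $\Lambda$, such that $Q(\bd')\subseteq Q(n\bd)$ for all $\bd'\in\Lambda^t$ and all $n\in\N$.
\end{lemma}

\begin{proof}
Call an internal subset of $R$ \emph{small} if the chromatic numbers of the corresponding Cayley graphs are bounded for most $\nu$. The small sets form an ideal, which contains the singletons and does not contain $R$. Choose an ultrafilter $\mathcal U$ on the internal subsets of $R$ that contains no small set. We say that a property holds for \emph{almost all} $d$ if it holds on a countable intersection of members of $\mathcal U$. By saturation, any countably many such properties hold simultaneously for some $d$.

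\begin{claim}\label{cl:return}
Let $\Theta$ be a limit orbit on $K^{1+r}$, and let $\mu\in\Q$. For almost all $d$, the set of pairs $(\Theta(\by),\Theta(\by+\mu d))$ contains $(z,z)$ for every $z$ in the image of $\Theta$.
\end{claim}

This set of pairs is closed, by Lemma~\ref{lem:limit}(1). So it is enough to fix a member $O$ of a countable base that meets the image of $\Theta$, and to show that the set meets $O\times O$ for almost all $d$. By Lemma~\ref{lem:limit}(3), there are an internal set $B\subseteq\Theta^{-1}(O)$ and points $\by_1,\dots,\by_e$ such that the sets $B-\by_j$ cover $K^{1+r}$. Color $x\in K$ by the least $j$ with $\by_j+\mu x\in B$. If $x$ and $x+d$ have the same color, then $B$ meets $B-\mu d$. Hence the internal set of those $d\in R$ for which $B\cap(B-\mu d)=\emptyset$ is small, and its complement lies in $\mathcal U$. This proves Claim~\ref{cl:return}.

Let $Q_0$ be the image of $\Psi$, and let $\fh=\Lie(Q_0)$. Suppose that $Q(d)$ contains the diagonal of $Q_0\times Q_0$. By (N1), $\Lie(Q(d))$ is a subalgebra of $\fh\oplus\fh$ containing the diagonal. So there is an ideal $\fn(d)$ of $\fh$ such that
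\begin{equation}\label{eq:ideal}
\begin{split}
\Lie(Q(d))&=\{(Z,Z+Z'):Z\in\fh,\ Z'\in\fn(d)\},\\
Q(d)&=\{(z,gz):z\in Q_0,\ g\in\exp\fn(d)\}.
\end{split}
\end{equation}
In particular, $Q(d)$ is then an equivalence relation on $Q_0$.

\begin{claim}\label{cl:same}
There is an equivalence relation $E$ of the form \eqref{eq:ideal} such that, for almost all $d$, we have $Q(\mu d)=E$ for every non-zero $\mu\in\Q$.
\end{claim}

For a fixed point of $X^{[r]}\times X^{[r]}$, its distance to $Q(d)$ is the limit of a bounded sequence of functions of $d_\nu$. As $\mathcal U$ is an ultrafilter, this distance takes one and the same value for almost all $d$. Using a countable dense set of points, we see that $Q(d)$ is one fixed set $E$ for almost all $d$. By Claim~\ref{cl:return}, we may also assume that $Q(\mu d)$ contains the diagonal for every $\mu\in\Q$.

It remains to show that $\fn(nd')=\fn(d')$ for $d'\in\Q d$ and non-zero integers $n$. The maps $(\bu,v)\mapsto\phi(x+\bu\cdot\bh+vd')$, with $(x,\bh)\in K^{1+r}$, form a subnilmanifold of $X^{[r+1]}$. Its Lie algebra $\fp$ is invariant under the shift $\sigma:v\mapsto v+1$. By (N2),
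\[
\fn(nd')=\{P(\cdot,n)-P(\cdot,0):P\in\fp\},
\]
which is the restriction of $(\sigma^n-1)\fp$ to $v=0$. Since $\sigma$ is unipotent on $\fp$, the operator $\sigma^n-1$ is $\sigma-1$ times an invertible operator on $\fp$. Thus $(\sigma^n-1)\fp=(\sigma-1)\fp$, which proves Claim~\ref{cl:same}.

We now choose $d_1,\dots,d_t$ in turn. We take $d_l$ distinct from the earlier elements and satisfying Claim~\ref{cl:same}. We also require, for every $n\in\N$, that it satisfies Claim~\ref{cl:return} with $\mu=n$ and
\[
\Theta(\by)=(\Psi(\by),\Psi(\by+nd_1),\dots,\Psi(\by+nd_{l-1})).
\]
Let $\fn$ be the ideal corresponding to $E$, and let $E_l=\{(z_0,\dots,z_l):(z_0,z_j)\in E\text{ for all }j\}$. This is a subnilmanifold whose Lie algebra consists of the vectors $(Z,Z+Z_1,\dots,Z+Z_l)$ with $Z\in\fh$ and $Z_j\in\fn$.

We show by induction on $l$ that $Q(nd_1,\dots,nd_l)=E_l$. It is contained in $E_l$ by Claim~\ref{cl:same}. By Claim~\ref{cl:return} and induction, it contains $(z_0,\dots,z_{l-1},z_0)$ for every $(z_0,\dots,z_{l-1})\in E_{l-1}$. So its Lie algebra contains all the above vectors with $Z_l=0$. It also projects onto $E$ in the first and last coordinates, so its Lie algebra contains a vector with any prescribed $Z_l\in\fn$. Equality now follows from (N1).

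Finally, every $d'\in\Lambda$ is a sum of rational multiples of the $d_l$. Since $E$ is an equivalence relation, $(\Psi(\by),\Psi(\by+d'))\in E$ for all $\by$. Therefore $Q(\bd')\subseteq E_t=Q(n\bd)$ for all $\bd'\in\Lambda^t$.
\end{proof}

The next lemma is the only place where we use that the core is clean.

\begin{lemma}\label{lem:first}
Suppose that $V^2=UV$. Let $\Lambda$ be a $\Q$-subspace of $K$, and let $\bd\in\Lambda^t$ satisfy $Q(\bd')\subseteq Q(\bd)$ for all $\bd'\in\Lambda^t$. Then $Y(\bd')\subseteq Y(\bd)$ for all $\bd'\in\Lambda^t$.
\end{lemma}

\begin{proof}
Let $\mathcal P=J(K^{1+r}\times\{\bd\})$, and let $\mathcal P'$ be the closure of $J(K^{1+r}\times\Lambda^t)$. By Lemma~\ref{lem:limit} these are subnilmanifolds. Their Lie algebras $\fp\subseteq\fp'$ consist of $\fg$-valued polynomials in $(\bu,\bv)$. Let $\ev$ denote evaluation at the points $(\ba_i,\bb_i)$, $i\in S$. Then $\ev\mathcal P=Y(\bd)$, and $\ev\mathcal P'$ contains every $Y(\bd')$. By (N1) and (N2), it suffices to prove that $\ev\fp'\subseteq\ev\fp$.

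We first describe $\fp$ and $\fp'$ by their symmetries. The set $\mathcal P'$ is mapped into itself by every integer substitution
\[
\bu\mapsto M_1\bu+\bu_0,\qquad\bv\mapsto M_2\bv+M_3\bu,
\]
since this merely replaces $(x,\bh,\bd')$ by another point of $K^{1+r}\times\Lambda^t$. The same holds for $\mathcal P$ when $M_2$ is the identity and $M_3=0$. Hence $\fp'$ and $\fp$ are invariant under the respective substitutions. This is a polynomial condition on the entries, so it extends to real substitutions.

Write $\Sym^j(\bu)$ for the space of real homogeneous polynomials of degree $j$ in $\bu$. These spaces are absolutely irreducible and pairwise non-isomorphic representations of $\mathrm{GL}_r(\R)$, and similarly for $\bv$. Therefore
\[
\fp'=\bigoplus_{j,e\ge0}\fg_{j,e}\otimes\Sym^j(\bu)\otimes\Sym^e(\bv),\qquad
\fp=\bigoplus_{j\ge0}\fp_j\otimes\Sym^j(\bu),
\]
for some subspaces $\fg_{j,e}\subseteq\fg$ and $\fp_j\subseteq\bigoplus_e\fg_{j,e}\otimes\Sym^e(\bv)$. The substitutions $u_1\mapsto u_1+1$ and $v_1\mapsto v_1+u_1$ give
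\begin{equation}\label{eq:nested}
\fp_{j+1}\subseteq\fp_j\qquad\text{and}\qquad\fg_{j,e+1}\subseteq\fg_{j+1,e}.
\end{equation}

Under $\ev$, the real polynomials of degree at most $j$ in $\bu$ go onto the real span of $U^j$, and $v_l$ goes to $L_l$. Define subspaces of $\fg^S=\fg\otimes_\Q\Q^S$ by
\[
I_j=\fg_{j,0}\otimes U^j+\fg_{j,1}\otimes U^jV .
\]
The assumption $V^2=UV$ gives $V^e=U^{e-1}V$ for all $e\ge1$. Together with \eqref{eq:nested}, this yields
\begin{equation}\label{eq:absorb}
\fg_{j,e}\otimes U^jV^e\subseteq\fg_{j+e-1,1}\otimes U^{j+e-1}V\subseteq I_{j+e-1}\qquad(e\ge1).
\end{equation}
Thus $\ev\fp'\subseteq\sum_jI_j$. We prove that $I_j\subseteq\ev\fp$ by downward induction on $j$, starting from the fact that $I_j=0$ for large $j$.

Take $Z_0\in\fg_{j,0}$ and $Z_1,\dots,Z_t\in\fg_{j,1}$, and put $P_0(\bv)=Z_0+\sum_lZ_lv_l$. Let $\Omega\subseteq\Z^t$ consist of $0$ and the standard basis vectors. By the hypothesis on $\bd$, the restrictions of both $\mathcal P$ and $\mathcal P'$ to $\Z^r\times\Omega$ equal $Q(\bd)$. So $\fp$ and $\fp'$ have the same restriction to $\Z^r\times\Omega$. We apply this to $u_1^jP_0\in\fp'$ and take the coefficient of $u_1^j$. This gives $P\in\fp_j$ which agrees with $P_0$ on $\Omega$.

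Write $P=\sum_\kappa Z'_\kappa\bv^\kappa$ with $Z'_\kappa\in\fg_{j,|\kappa|}$. An affine function is determined by its values on $\Omega$, so
\[
P-P_0=\sum_{|\kappa|\ge2}Z'_\kappa\,(\bv^\kappa-\ell_\kappa(\bv)),
\]
where $\ell_\kappa$ is the affine function agreeing with $\bv^\kappa$ on $\Omega$. Let $w(\bu)$ be any real polynomial of degree at most $j$. Then $wP\in\fp$ by \eqref{eq:nested}. Moreover, by \eqref{eq:absorb} and the induction hypothesis,
\[
\ev(wP-wP_0)\in\sum_{e\ge2}\fg_{j,e}\otimes U^jV^e\subseteq\sum_{j'>j}I_{j'}\subseteq\ev\fp .
\]
Hence $\ev(wP_0)\in\ev\fp$. These vectors span $I_j$ together with $\fg_{j,1}\otimes U^{j+1}$, and the latter space lies in $I_{j+1}$ by \eqref{eq:nested}. This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degenerate}]
We show that there are $C$ and $c>0$ such that the hypotheses give distinct $d_1,\dots,d_t\in R$ with $T_A(\bd)\ge c/2$. This suffices. Indeed, the $\ba_i$ are distinct, so only a proportion $k^2/p$ of the pairs $(x,\bh)$ can give a solution with two equal entries, and $p\ge\chi(\Cay(R))>C$.

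By dilating $R$ we may assume that all $\bb_i\in\Z^t$, and we may assume that $0\notin R$. Take $N$ and $c$ from Lemma~\ref{lem:sz}. If $t=0$, that lemma already gives the claim, so let $t\ge1$.

Suppose that no $C$ works. Then there are counterexamples $A_\nu,R_\nu\subseteq\F_{p_\nu}$ with $\chi(\Cay(R_\nu))\to\infty$. Apply Theorem~\ref{thm:regularity} to $A_\nu$ with $\eta=c/5$, obtaining $\phi_\nu$ and $F_\nu$. For most $\nu$ the nilmanifold is the same, and the $F_\nu$ converge uniformly to a continuous function $F$. Let $\phi$ be the limit orbit of the $\phi_\nu$, and let $\bd$ and $\Lambda$ be given by Lemma~\ref{lem:choose}.

Lemma~\ref{lem:first} applies both to $\bd$ and to $n\bd$, so $Y(n\bd)=Y(\bd)$ for every $n\in\N$. By Lemma~\ref{lem:limit}(1), the limit
\[
\lim_\nu T_{F_\nu\circ\phi_\nu}(n\bd_\nu)=\int_{Y(n\bd)}\prod_{i\in S}F(z_i)\,dz
\]
does not depend on $n$. By Lemma~\ref{lem:sz}, there is $n\in[N]$ such that $T_{A_\nu}(n\bd_\nu)\ge c$ for most $\nu$. Hence $\lim_\nu T_{A_\nu}(\bd_\nu)\ge c-2\eta>c/2$. For most $\nu$ the entries of $\bd_\nu$ are distinct elements of $R_\nu$, so this is a contradiction.
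\end{proof}

\subsection{Non-degenerate systems}

The implication $(a)\Rightarrow(b)$ follows from the next theorem, which includes the case where $\calL$ has no core.

\begin{theorem}\label{thm:nondegenerate}
Suppose that every core of $\calL$ is obstructed. Then there is $\beta>0$ such that, for every $\ve>0$ and every sufficiently large prime $p$, there is a solution-free set $A\subseteq\F_p$ with $|A|\ge\beta p$ and $\alpha(\Cay(A))\le\ve p$.
\end{theorem}

As in~\cite{BCKLS}, our set is the union of a dense set and the differences along the edges of a graph of large girth. We begin with a set-up that applies to any system and will be used again in Section~\ref{sec:typical}.

For every $S\subseteq[k]$ whose columns do not span, fix a non-trivial integer equation implied by $\calL$ that involves only variables outside $S$. For every obstructed core, fix an equation $\sum_i\lambda_ix_i^2-q=0$ with integer coefficients, where $q$ is an identity with non-zero trace. Let $C\ge2$ bound the sum of the absolute values of the coefficients in each of these equations and in each equation of $\calL$. Put $\theta=1/(2C)$ and $\eta=\theta/(2C)$, so that
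\begin{equation}\label{eq:rigid}
\text{the only integer $n$ with $|n|\le C$ and $\|n\theta\|\le C\eta$ is $n=0$.}
\end{equation}
Let $B_0=\{x\in\F_p:\|x/p-\theta\|\le\eta\}$.

\begin{lemma}\label{lem:setup}
Let $\calH$ be a graph on $[n]$ of girth greater than $k$ with $\alpha(\calH)\le\ve n$. Let $e_1,\dots,e_n\in\F_p$ satisfy $\|e_w/p\|\le\eta/2$, and suppose that they satisfy no non-trivial linear relation with integer coefficients of absolute value at most $C$. Put
\[
R=\{e_{w'}-e_w:ww'\in E(\calH),\ w<w'\}.
\]
Then $\alpha(\Cay(R))\le\ve p$. Moreover, for every solution with distinct entries in $B_0\cup R$, the set $S=\{i:x_i\in B_0\}$ is a core.
\end{lemma}

\begin{proof}
An independent set meets every translate of $\{e_1,\dots,e_n\}$ in at most $\ve n$ points, and averaging over the translates gives the first claim. Each $d\in R$ has $\|d/p\|\le\eta$. So \eqref{eq:rigid}, applied to each equation of $\calL$, shows that the columns in $S$ sum to zero. If they do not span, then our fixed equation gives a non-trivial relation between at most $k$ distinct elements of $R$. The edges that appear in it form a forest. Expanding the relation in terms of the $e_w$, we get a non-zero coefficient at a leaf, which is a contradiction.
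\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nondegenerate}]
Fix an integer $\rho\ge\max(k,1/\eta)$. By a theorem of Erd\H{o}s~\cite{Erdos}, there is a graph $\calH$ on some $[n]$ with girth greater than $2\rho+2$ and $\alpha(\calH)\le\ve n$. We first construct a symmetric bilinear form $M$ on $\R^n$ for which the edges of $\calH$ are nearly orthonormal. On the standard basis, set
\[
M(\be_w,\be_{w'})=\tfrac12f(\dist(w,w')),\qquad\text{where } f(y)=\tfrac{\rho}{2}\max(1-y/\rho,0)^2 .
\]
Identify an edge $ww'$, where $w<w'$, with the vector $\be_{w'}-\be_w$. For every edge $\tau$ we have $M(\tau,\tau)=f(0)-f(1)=1-1/(2\rho)$.

Now let $\tau\ne\tau'$ be edges, and let $y$ be the least distance between their endpoints. If $y\ge\rho$, then $M(\tau,\tau')=0$. Otherwise the girth condition shows that the four distances are $y,y+1,y+1,y+2$, and
\[
|M(\tau,\tau')|=\tfrac12|f(y)-2f(y+1)+f(y+2)|\le\frac1{2\rho},
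\]
because $f'$ is $(1/\rho)$-Lipschitz.

Choose $e_1,\dots,e_n\in\F_p$ uniformly at random. By the Gauss sum bound and Weyl's criterion, the numbers $e_w/p$ and $e_we_{w'}/p$, for $w\le w'$, are jointly equidistributed modulo $1$ as $p\to\infty$. So, with probability bounded away from zero,
\[
\|e_w/p\|\le\eta/2\quad\text{and}\quad\|e_we_{w'}/p-\theta M(\be_w,\be_{w'})\|\le\eta/8\qquad\text{for all }w,w'.
\]
The relations excluded in Lemma~\ref{lem:setup} occur with probability $O_{n,C}(1/p)$. For large $p$ we therefore obtain a set $R$ as in that lemma with
\begin{equation}\label{eq:orth}
\|d^2/p-\theta\|\le\eta\quad\text{and}\quad\|dd'/p\|\le\eta\qquad\text{for all distinct }d,d'\in R .
\end{equation}

Let $B=\{x\in B_0:\|x^2/p\|\le\eta\}$ and $A=B\cup R$. By equidistribution again, $|B|=(4\eta^2+o(1))p$, so we may take $\beta=\eta^2$. Also $\alpha(\Cay(A))\le\alpha(\Cay(R))\le\ve p$.

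Suppose that $A$ contains a solution with distinct entries. By Lemma~\ref{lem:setup}, the variables lying in $B$ form a core $S$, and this core is obstructed. Divide our fixed equation $\sum_{i\in S}\lambda_ix_i^2-q=0$ by $p$. The definition of $B$ and \eqref{eq:orth} give $\|\theta\operatorname{tr}q\|\le C\eta$. Then $\operatorname{tr}q=0$ by \eqref{eq:rigid}, a contradiction.
\end{proof}

\section{Typical systems}\label{sec:typical}

We first show that resonant cores are rare.

\begin{proof}[Proof of Proposition~\ref{prop:resonance}]
(1) If $|S|\ge k-1$, then every non-zero identity is a multiple of the square of one variable, so it has non-zero trace.

Now suppose that $\lambda\perp UV$ gives a non-zero identity $q$. Since $\lambda\perp\one$, it has at least two non-zero coordinates. As $S$ is untied, some $z\in U$ takes different values on these two coordinates. Then $\lambda$ and $\lambda z$ are linearly independent, and both are orthogonal to $V$. Hence $\dim V\le|S|-2$, while $\dim U\ge|S|-m$. If $m\le2$, this forces $V=U$ and $q=0$, a contradiction. If $m=3$, there are $L\in V$ and $\mu_l\in\Q$ with $L_l\in U+\mu_lL$ for all $l$. Then $q=\langle\lambda,L^2\rangle(\sum_l\mu_ld_l)^2$, which has non-zero trace.

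(2) We may choose the $L_l$ to depend linearly on the columns outside $S$. Let $O$ be the non-empty Zariski open set on which $\dim UV$ is largest. It is invariant under invertible linear changes of the variables $d_1,\dots,d_t$. If $S$ is clean throughout $O$, we are done. Otherwise there is a non-zero identity at some point of $O$, and after a change of variables it has non-zero trace. By \eqref{eq:clean}, being obstructed is a Zariski open condition on $O$. So it holds outside a proper algebraic subset.
\end{proof}

For Theorem~\ref{thm:typical} we also have to treat tied cores, and these need an obstruction of a different kind.

\begin{proof}[Proof of Theorem~\ref{thm:typical}]
We say that a statement holds \emph{typically} if it holds outside a proper algebraic subset. Typically $S=[s]$ is the only non-empty set of columns with zero sum. If $s\le m$, then typically the system has rank at least $s$, while the columns in $S$ have rank less than $s$. So there is no core, and Theorem~\ref{thm:nondegenerate} applies. If $s>m$, then typically $S$ has rank $m$ and is a core with $\dim U=s-m$.

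Suppose that $s\ge m+2$. The space $UV$ is obtained by evaluating, at the $s$ points $(\ba_i,\bb_i)$, the space $\Pi$ of polynomials spanned by the products of an affine function of $\bu$ and an affine function of $(\bu,\bv)$. We have
\[
\dim\Pi=\binom{s-m+1}{2}+t(s-m).
\]
We can choose the points so that the $\ba_i$ are distinct and affinely span $\Q^r$, and so that evaluation has maximal rank both on $\Pi$ and on $\Pi+\Q\sum_lv_l^2$. Any such choice arises from a system. These are Zariski open conditions on the system, so they hold typically.

If $s\le\dim\Pi$, then $UV=\Q^S$ and the core is untied and clean. If $s>\dim\Pi$, then $\sum_lL_l^2\notin UV$ and the core is obstructed. The inequality $s\le\dim\Pi$ is the one in the statement, so Theorems~\ref{thm:degenerate} and~\ref{thm:nondegenerate} settle this case.

It remains to show that $(a)$ typically fails when $s=m+1\ge3$. Now $U=\Q\one$, and the solutions are $x_i=x_1+\bb_i\cdot\bd$ with $\bb_1=0$. Consider an oriented forest with $t$ labeled edges and no isolated vertices, and let $\iota_w\in\{0,\pm1\}^t$ be the signed incidence vector of the vertex $w$. Call $(\bb_2,\bb_3)$ \emph{balanced} if, for some such forest and some $\xi_w\in\Q$, the three multisets
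\begin{equation}\label{eq:multisets}
\{\xi_w+\bb_i\cdot\iota_w\}_w\qquad(i=1,2,3)
\end{equation}
coincide.

Once the forest and the bijections between the multisets are fixed, this is a linear system in the $\xi_w$, and the pairs $(\bb_2,\bb_3)$ for which it is solvable form a subspace. This subspace does not contain $(\be_1,2\be_1)$. Indeed, $\sum_w(\xi_w+y\,\be_1\cdot\iota_w)^2$ is a strictly convex function of $y$, so it cannot take the same value at $y=0,1,2$. Hence $(\bb_2,\bb_3)$ is typically not balanced.

Fix such a system, and choose $D\in\N$ with all $D\bb_i\in\Z^t$. The finitely many linear systems above remain unsolvable over $\Q$ when each $\bb_i$ is replaced by $D\bb_i$. So they are also unsolvable modulo some prime $\ell$, which we now fix.

Given $\ve>0$, take $\calH$ on $[n]$ as in Lemma~\ref{lem:setup}. Let $N$ be large in terms of $n$ and $\calL$, and let $p$ be much larger. The lemma applies with $e_w=DN^w$ and gives a set $R$. View the elements of $B_0$ as integers in $[0,p)$, and let $\xi_w(x)$ be the coefficient of $N^w$ in the base-$N$ expansion of $x$. Let $C'$ bound all the numbers $|D\bb_i\cdot\iota|$ with $\iota\in\{0,\pm1\}^t$. At least three quarters of the $x\in B_0$ satisfy $C'\le\xi_w(x)<N-C'$ for all $w\in[n]$. Classify these $x$ by the vector
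\[
\big(|\{w\in[n]:\xi_w(x)\equiv a \pmod{\ell}\}|\bmod(2t+1)\big)_{a\in\F_\ell},
\]
and let $B$ be a largest class. Then $|B|\ge\eta p/(2t+1)^\ell$, and this density does not depend on $\ve$.

Suppose that $B\cup R$ contains a solution with distinct entries. By Lemma~\ref{lem:setup}, we have $x_i\in B$ for $i\in S$, and $d_1,\dots,d_t$ correspond to the edges of a forest in $\calH$. Then $x_i=x_1+\sum_w(D\bb_i\cdot\iota_w)N^w$ as integers, and there are no carries. Thus $\xi_w(x_i)=\xi_w(x_1)+D\bb_i\cdot\iota_w$ on the vertices of the forest, and the other digits do not change. The forest has at most $2t$ vertices, so counts on it that agree modulo $2t+1$ are equal. Hence the multisets \eqref{eq:multisets}, with $D\bb_i$ in place of $\bb_i$, coincide modulo $\ell$. This contradicts the choice of $\ell$. So $B\cup R$ is solution-free, and its Cayley graph has independence number at most $\ve p$.
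\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

We have shown that, away from tied and resonant cores, the Ramsey--Tur\'an problem for a system of any complexity is decided by its quadratic identities. We end with some comments and with the questions that remain.

\medskip\noindent\textbf{The integers.} Theorem~\ref{thm:degenerate} transfers to $\Z$. Let $S$ be an untied clean core, let $A\subseteq\N$ have positive upper density, and let $R\subseteq\Z$ be a set of topological recurrence, meaning that its Cayley graph has infinite chromatic number. Then $\calL$ has a solution with distinct entries whose core variables lie in $A$ and whose other variables lie in $R$. To see this, take a finite subset of $R$ with large chromatic number and a long initial interval on which $A$ is dense. Then work modulo a prime that exceeds the length of this interval by a suitable constant factor.

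\medskip\noindent\textbf{Tied cores.} For the chromatic problem, the classification is complete when every core omits at most one variable: $(a')$ holds if and only if there is an untied clean core. Indeed, a tied core then gives an implied equation $x_i-x_{i'}=ax_j$. If $a=0$, there are no solutions with distinct entries. If $a\ne0$, then $(a')$ fails by the theorem of~\cite{LWYZ}. If no core is tied, Theorem~\ref{thm:main} and Proposition~\ref{prop:resonance} apply.

For $(a)$ the situation is less clear. Theorem~\ref{thm:single} shows that a tied clean core can be enough, and the last part of Section~\ref{sec:typical} gives tied cores that are not, including clean ones when $t\ge m$. The following case is open.

\begin{problem}
Does every dense set $A\subseteq\F_p$ with $\alpha(\Cay(A))=o(p)$ contain distinct elements of the form $d,\ d',\ x,\ x+d,\ x+2d+d'$?
\end{problem}

\noindent\textbf{Resonant cores.} An identity such as $d_1^2-d_2^2$ is not an obstruction by itself, since by the pigeonhole principle two elements of a large set have nearly the same quadratic phase. We expect identities of higher degree to matter for resonant cores. It would be interesting to find the exact criterion.

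\medskip\noindent\textbf{Quantitative dependence.} Our proof uses compactness and gives no bound on $C$ in Theorem~\ref{thm:degenerate}. For a single degenerate equation, it is shown in~\cite{BCKLS} that a solution-free set has size $O(\alpha(\Cay(A)))+o(p)$. We do not know whether a polynomial relation between the density and the independence ratio holds for systems with an untied clean core.

\end{document}
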